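\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Billiards in rectangles with barriers,\\ without Ratner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix coprime integers $0<p<q$ and a number $0<\alpha<1$. Let $P(p/q,\alpha)$ be the billiard table obtained from the unit square by erecting a wall along $\{p/q\}\times[0,\alpha]$. Periodic trajectories come in parallel families, and we write $N_c(p/q,\alpha,T)$ for the number of families of length at most $T$, repeated trajectories included. A trajectory from the tip of the wall to itself which bounds no such family is a \emph{generalized diagonal}. Generalized diagonals occur alone or in pairs. We write $N_s^{(1)}(p/q,\alpha,T)$ and $N_s^{(2)}(p/q,\alpha,T)$ for the numbers of single ones and of pairs of length at most $T$. The exact counting conventions are recalled below.

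Our aim is a short proof of the following theorem of Eskin, Masur and Schmoll \cite{EMS}.

\begin{theorem}\label{thm:main}
There are constants $c(q)$, $s_1(q)$, $s_2(q)$, depending on $q$ alone, such that for every $p$ and every irrational $\alpha$, as $T\to\infty$,
\[
\frac{N_c(p/q,\alpha,T)}{T^2}\to\frac{\pi}{4}\,c(q),
\qquad
\frac{N_s^{(i)}(p/q,\alpha,T)}{T^2}\to\frac{\pi}{4}\,s_i(q)\quad(i=1,2).
\]
\end{theorem}

Without the wall this is Gauss's circle problem, and for rational $\alpha$ quadratic asymptotics follow from the work of Veech \cite{V1}. For irrational $\alpha$, the proof in \cite{EMS} rests on Ratner's theorem, Shah's theorem on expanding translates \cite{Sh}, the integrability and nondivergence estimates of Eskin and Masur \cite{EM}, and the connectedness of a space of torus covers. The extensions to other tables in \cite{EMM} and \cite{Ba} also depend on classifying horocycle-invariant measures. So does a result for all translation surfaces announced by Solan (see \cite[\S1]{GF}). Elementary arguments were known for marked tori \cite{Sc1} and for $q=2$ (Gutkin and Judge, as reported in \cite{EMS}). We know of none for general $q$.

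The proof given here is contained in \S\ref{sec:proof} and needs none of these results. Apart from basic measure theory and covering spaces, it quotes only Siegel's mean value formula for lattices in the plane. The remaining sections, which are not needed for Theorem~\ref{thm:main}, evaluate the constants.

\begin{theorem}\label{thm:constants}
For all $q\ge2$,
\[
c(q)=\frac{10q-11}{2(q-1)},\qquad
s_1(q)=\frac{27(q-2)}{8(q-1)},\qquad
s_2(q)=\frac{5q+6}{8(q-1)}.
\]
\end{theorem}

These formulas are stated in \cite{EMS}, whose arXiv version defers the necessary identities to another paper. The counts of covers behind $s_1$ and $s_2$ were also found by Kani (see \cite{Ka,Sc2}). As $q\to\infty$ the constants tend to $5$, $27/8$ and $5/8$, the values for a generic surface of genus two, which recovers the limit theorem of \cite{EMS}. The only constant that vanishes is $s_1(2)$, and for $q=2$ a symmetry pairs off all generalized diagonals.
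\medskip

As in \cite{EMS}, trajectories are counted on the unfolded table. Four reflected copies of $P(p/q,\alpha)$ form a translation surface $S(p/q,\alpha)$. It is the torus $\R^2/(2\Z)^2$, slit along the two segments $\{\pm p/q\}\times[-\alpha,\alpha]$ and reglued crosswise. The lower ends of the slits become a zero $z_1$ of cone angle $4\pi$, and the upper ends become a second such zero $z_2$. A \emph{cylinder} is a maximal family of parallel closed geodesics, and a \emph{saddle connection} is a segment between zeroes with no zero in its interior. The \emph{holonomy} of a path is its displacement vector.

Then $N_c$ counts the cylinders of $S(p/q,\alpha)$, traversed any number of times in either direction, of total length at most $T$. The function $N_s^{(i)}$ counts the vectors of length at most $T$ which are the holonomy of exactly $i$ saddle connections from $z_1$ to $z_2$.

\head{Remark:} Three observations shorten the proof of Theorem~\ref{thm:main}.
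\begin{enumerate}
\item The wall is parallel to a side of the square, so the relevant horocycle in the space of marked tori is closed. An integral over it unfolds to a Weyl sum. This replaces the theorems of Ratner and Shah.
\item The vectors to be counted lie in a lattice or a translate of one. It is therefore enough to prove \emph{lower} bounds, for these vectors and for their complement. This replaces the estimates of \cite{EM}.
\item One explicit matrix relates the different values of $p$. This replaces the connectedness theorem.
\end{enumerate}
The first observation uses the position of the wall. We do not reprove the statement in \cite[\S2]{EMS} about covers with more general branch points.

Several ideas are borrowed. From \cite{EMS} we take the description of the table as a torus cover, and the use of absolute continuity and ergodicity to lift equidistribution to a finite cover. The passage from equidistribution to counting is a form of the method of \cite{V2,EM}, and the space $Y$ below is Schmoll's modular fiber \cite{Sc2}. Unfolding a closed horocycle is classical (see \cite{Sa}). For marked tori, Str\"ombergsson \cite{St} proved a much stronger, effective equidistribution theorem without Ratner's theorem, using Kloosterman sums, and noted that the case of closed orbits is easier. The coordinates of \S\ref{sec:cyl} and the reduction in \S\ref{sec:conn} follow \cite{EMS}, but we prove everything that we use.

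\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\T=\R^2/\Z^2$, $G=SL(2,\R)$ and $\Gamma=SL(2,\Z)$, and let $e_1,e_2$ be the standard basis of $\R^2$. Let $\cF_n$ be the set of isomorphism classes of connected covers $y$ of $\T$ of degree $n$ with exactly two ramification points, both simple: $z_1$ above $0$, and $z_2$ above a point $x=x(y)\ne0$. We regard each cover as a translation surface. A cover is determined by its monodromy, so sliding the branch point makes $y\mapsto x(y)$ a finite unbranched covering $\cF_n\to\T\setminus\{0\}$. The group $\Gamma$ acts on $\cF_n$ by composition, and $x(\gamma y)=\gamma x(y)$.

Let $L=q\Z\times\Z$, and let $v\neq 0$ be a vector for which the segment $[0,v]$ embeds in $\T$. Slit $\R^2/L$ along $[0,v]$ and $(p,0)+[0,v]$, and reglue crosswise. This gives a cover $S_{p,v}\in\cF_q$. The linear map $\operatorname{diag}(q/2,1/2)$ carries $S(p/q,\alpha)$ to
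\[
S=S_{p,\alpha e_2},
\]
and carries the unit disc to an ellipse $E$ of area $\pi q/4$.

\begin{lemma}\label{lem:p}
The covers $S_{p,v}$, for all $v$ and all $p$ prime to $q$, lie in a single $\Gamma$-orbit of components of $\cF_q$.
\end{lemma}

\head{Proof.} For fixed $p$ they lie in one component, since the slits can be shrunk and then turned. Choose integers $b,d$ with $pd-qb=1$. The matrix $\gamma=\left(\begin{smallmatrix}p&qb\\1&d\end{smallmatrix}\right)\in\Gamma$ preserves $L$ and sends $(1,0)$ to $(p,0)$ modulo $L$. Hence $\gamma S_{1,v}=S_{p,\gamma v}$.
\qed\medskip

Let $Y$ be the union of the components in this orbit. It depends only on $q$. Lebesgue measure on $\T$ pulls back to a $\Gamma$-invariant measure $dy$ on $Y$, which we normalize to have mass $1$. Set
\[
X=(G\times Y)/\Gamma,\qquad \bar X=(G\times\T)/\Gamma,
\]
where $[g,y]=[g\gamma^{-1},\gamma y]$ for $\gamma\in\Gamma$, and likewise in $\bar X$. Thus $[g,y]$ is the surface $y$ deformed by $g$. Normalize Haar measure $dg$ so that $G/\Gamma$ has mass $1$. Then $dg\,dy$ and $dg\,dx$ induce probability measures $\lambda$ on $X$ and $\bar\lambda$ on $\bar X$, invariant under the left action of $G$. The projection $\pr:X\to\bar X$ is a finite covering of the open set $\{x\ne0\}$, which has full measure.

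We use the matrices
\[
a_T=\begin{pmatrix}1/T&0\\0&T\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\qquad\text{so that}\quad a_Tu_s=u_{T^2s}\,a_T .
\]
The group $U=\{u_s\}$ is the stabilizer of $e_2$. For $w\ne0$ let $h_w\in G$ be any matrix with $h_we_2=w$. We need Siegel's formula \cite{Si} in its two usual equivalent forms: for integrable $F$ on $G$ and $f$ on $\R^2$,
\begin{align}
\int_G F\,dg&=\frac1{\zeta(2)}\int_{\R^2}\int_\R F(u_sh_w^{-1})\,ds\,dw,\label{eq:haar}\\
\int_{G/\Gamma}\ \sum_{w\in\Z^2\ \mathrm{primitive}}f(gw)\,dg&=\frac1{\zeta(2)}\int_{\R^2}f.\label{eq:siegel}
\end{align}

\begin{lemma}\label{lem:ergodic}
$U$ acts ergodically on $(X,\lambda)$.
\end{lemma}

\head{Proof.} A $U$-invariant $\rho\in L^2(X)$ is $G$-invariant. This is a case of Moore's theorem \cite{Mo}, and we recall the standard argument. The coefficient $\langle g\rho,\rho\rangle$ is a continuous $U$-invariant function of $ge_2\in\R^2\setminus\{0\}$. It is constant on each vertical line other than the axis, and so by continuity it equals $\|\rho\|^2$ on the axis. Hence every $g$ which preserves the axis fixes $\rho$, and the coefficient depends only on the line through $ge_2$. As $U$ has a dense orbit on lines, the coefficient is constant, so $g\rho=\rho$ for all $g$.

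Thus $\rho$ is given by a $\Gamma$-invariant function on $Y$. The part of $Y$ above $\{x_2\ne0\}$ is a finite union of annuli $(\R/k\Z)\times(0,1)$. Some shear $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ with $j\ge1$ preserves each of them, and acts on it by $(x_1,x_2)\mapsto(x_1+jx_2+l,x_2)$ with $l\in\Z$. On almost every horizontal circle this is an irrational rotation. So $\rho$ is almost everywhere constant on almost every horizontal circle. The same holds for vertical circles. By Fubini's theorem $\rho$ agrees almost everywhere with a locally constant function. This function is constant, because $\Gamma$ is transitive on the components of $Y$.
\qed\medskip

The irrationality of $\alpha$ is used only in the next lemma.

\begin{lemma}\label{lem:weyl}
For $\Phi\in C_c\bigl((\R^2\setminus\{0\})\times\T\bigr)$,
\[
\lim_{T\to\infty}\frac1{T^2}\sum_{w\in\Z^2\ \mathrm{primitive}}\Phi(w/T,\alpha w)=\frac1{\zeta(2)}\iint\Phi .
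\]
\end{lemma}

\head{Proof.} If $\beta$ is irrational, then $R^{-2}\sum_{w\in\Z^2}\Phi(w/R,\beta w)\to\iint\Phi$ as $R\to\infty$. Indeed, following Weyl, it suffices to check this for the indicator of a rectangle times a character of $\T$. The sum is then a product of two geometric series, one of which is bounded if the character is nontrivial.

By M\"obius inversion, the expression in the lemma equals
\[
\sum_{k\ge1}\mu(k)\,T^{-2}\sum_{w\in\Z^2\setminus\{0\}}\Phi(kw/T,k\alpha w).
\]
The $k$th term tends to $\mu(k)k^{-2}\iint\Phi$. It is $O(k^{-2})$ uniformly in $T$, since a centered disc of any radius $R$ contains $O(R^2)$ nonzero integer points. Dominated convergence finishes the proof.
\qed

\begin{proposition}\label{prop:equi}
Let $I$ be an interval with $0<|I|\le1$. Let $\nu_T$ be the image of normalized Lebesgue measure on $I$ under $s\mapsto[a_Tu_s,S]$. Then $\nu_T\to\lambda$ weakly as $T\to\infty$.
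\end{proposition}

\head{Proof.} Since $u_1\in\Gamma$ fixes $\alpha e_2$, the projected curve $s\mapsto[a_Tu_s,\alpha e_2]$ in $\bar X$ has period $1$. Let $\bar\nu_T$ be the uniform probability measure on this closed curve. Then
\begin{equation}\label{eq:dom}
\pr_*\nu_T\le|I|^{-1}\bar\nu_T .
\end{equation}

We first show that $\bar\nu_T\to\bar\lambda$. Every $\psi\in C_c(\bar X)$ can be written as $\psi[g,x]=\sum_{\gamma\in\Gamma}F(g\gamma^{-1},\gamma x)$ with $F\in C_c(G\times\T)$, and then $\int\psi\,d\bar\lambda=\iint F$. Put $\Phi(w,x)=\int_\R F(u_sh_w^{-1},x)\,ds$, which does not depend on the choice of $h_w$. For a primitive $w$, the elements of $\Gamma$ which send $e_2$ to $w$ form a coset $\{\gamma_wu_j:j\in\Z\}$. Summing over each coset first, we get
\[
\int\psi\,d\bar\nu_T
=\sum_{w\ \mathrm{primitive}}\int_\R F(a_Tu_s\gamma_w^{-1},\alpha w)\,ds
=\frac1{T^2}\sum_{w\ \mathrm{primitive}}\Phi(w/T,\alpha w).
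\]
The second equality holds because $a_Tu_s\gamma_w^{-1}=u_{T^2s}(\gamma_wa_T^{-1})^{-1}$ and $\gamma_wa_T^{-1}e_2=w/T$. By Lemma~\ref{lem:weyl} and (\ref{eq:haar}), the right side tends to $\iint F$, as claimed.

In particular, for large $T$ almost all the mass of $\bar\nu_T$ lies in a fixed compact subset of $\{x\ne0\}$. Such a set has compact preimage in $X$, so by (\ref{eq:dom}) the measures $\nu_T$ are tight as $T\to\infty$. Let $\nu$ be a limit point. Then $\pr_*\nu\le|I|^{-1}\bar\lambda$. Since the finite covering $\pr$ sends null sets to null sets, $\nu$ is absolutely continuous with respect to $\lambda$. Also $\nu$ is $U$-invariant, because applying $u_r$ to $\nu_T$ merely shifts $I$ by $r/T^2$. Lemma~\ref{lem:ergodic} now gives $\nu=\lambda$.
\qed\medskip

For a cover $y$ and a vector $v\ne0$, let $m_c(y,v)$ be the number of cylinders of $y$ whose core curve, possibly repeated or reversed, has holonomy $v$. Let $m_i(y,v)$ be $1$ if exactly $i$ saddle connections from $z_1$ to $z_2$ have holonomy $v$, and $0$ otherwise. Set both to $0$ for $v=0$. The counting functions of Theorem~\ref{thm:main} are the sums $\sum_{v\in TE}m(S,v)$ for $m=m_c,m_1,m_2$.

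On $Y$ each of these weights $m$ is bounded by a weight $M$ that is easy to sum:
\[
m_c(y,\cdot)\le 2q\cdot\mathbf 1_{\Z^2\setminus\{0\}},\qquad
m_i(y,\cdot)\le\mathbf 1_{x(y)+\Z^2}.
\]
For the first bound, note that in a rational direction the closed geodesics through $0$ and $x$ cut $\T$ into at most two annuli. These lift to at most $2q$ annuli, and every cylinder in that direction contains one of them.

Let $\Delta=\{v:|v_2|<|v_1|<1\}$, an open set of area $2$. Any of the weights $m$, $M$, $M-m$ is unchanged by $(y,v)\mapsto(\gamma y,\gamma v)$. So for each of them we may define a function on $X$ and a constant by
\[
\hat m[g,y]=\sum_{v:\ gv\in\Delta}m(y,v),\qquad
\kappa(m)=\frac12\int_X\hat m\,d\lambda .
\]
These constants depend only on $q$.

\begin{lemma}\label{lem:lower}
For each of these weights,
\[
\liminf_{T\to\infty}\ T^{-2}\sum_{v\in TE}m(S,v)\ \ge\ \kappa(m)\area(E).
\]
\end{lemma}

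\head{Proof.} For almost every $[g,y]$, no vector of $x+\Z^2$ has rational direction, and no nonzero vector of $g\Z^2$ or $g(x+\Z^2)$ lies on $\partial\Delta$. The first condition implies that no closed geodesic of $\T$ contains both branch points, and that no segment from $0$ to $x$ has a branch point in its interior. Only finitely many closed directions and segments affect $\hat m$ near $[g,y]$, and a small motion of $x$ does not change how they lift. So $\hat m$ is constant near $[g,y]$. As $\hat m$ is nonnegative and continuous almost everywhere, Proposition~\ref{prop:equi} gives
\[
\liminf_{T\to\infty}\int\hat m\,d\nu_T\ge2\kappa(m).
\]

Let $J$ be an open interval of length at most $1$, and let $I\subset J$ be a compact interval. The double triangle $\Omega=\{v:0<|v_1|<1,\ v_2/v_1\in J\}$ has area $|J|$. Now $a_Tu_sv\in\Delta$ if and only if $0<|v_1|<T$ and $|v_2/v_1-s|<T^{-2}$. Hence for large $T$,
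\[
|I|\int\hat m\,d\nu_T=\int_I\hat m[a_Tu_s,S]\,ds\le\frac2{T^2}\sum_{v\in T\Omega}m(S,v).
\]
Letting $T\to\infty$ and then $|I|\to|J|$, we obtain the inequality of the lemma with $\Omega$ in place of $E$. By scaling it holds for every dilate of $\Omega$. Finally, $E$ contains finite disjoint unions of such dilates, for various $J$, with area arbitrarily close to that of $E$.
\qed

\head{Proof of Theorem~\ref{thm:main}.} Let $m$ be $m_c$, $m_1$ or $m_2$, and let $M$ be its majorant. In the first case $\kappa(M)=2q$, by (\ref{eq:siegel}) summed over the multiples of the primitive vectors. In the other two cases $\kappa(M)=1$, by integration over $x$. In all cases the count of lattice points in an ellipse gives
\[
T^{-2}\sum_{v\in TE}M(S,v)\to\kappa(M)\area(E).
\]
Subtracting from this the lower bound of Lemma~\ref{lem:lower} for $M-m$, we get
\[
\limsup_{T\to\infty}\ T^{-2}\sum_{v\in TE}m(S,v)\le\bigl(\kappa(M)-\kappa(M-m)\bigr)\area(E)=\kappa(m)\area(E).
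\]
This matches the lower bound for $m$. Since $\area(E)=\pi q/4$, the theorem holds with
\begin{equation}\label{eq:const}
c(q)=q\,\kappa(m_c),\qquad s_i(q)=q\,\kappa(m_i).
\end{equation}
\qed

\section{Horizontal cylinders}\label{sec:cyl}

We turn to Theorem~\ref{thm:constants}. In this section we put coordinates on $\cF_n$ and use them to count covers.

\begin{lemma}\label{lem:three}
Suppose $y\in\cF_n$ and $x_2\ne0$ in $\R/\Z$. Then $y$ has three horizontal cylinders $C_1,C_2,C_3$, of integer widths $w_1$, $w_2$ and $w_3=w_1+w_2$. The tops of $C_1$ and $C_2$ form the bottom of $C_3$ and pass through one zero. Their bottoms form the top of $C_3$ and pass through the other. If $h_j$ is the height of $C_j$, then $l_1=h_1+h_3$ and $l_2=h_2+h_3$ are integers, and
\begin{equation}\label{eq:area}
w_1l_1+w_2l_2=n .
\end{equation}
\end{lemma}

\head{Proof.} The two branch points lie on different horizontal circles of $\T$. So the horizontal separatrices of each zero return to it, and form a figure eight whose loops have integer lengths. A thin neighborhood of a figure eight has two boundary circles on one side, one along each loop, and on the other side a single circle along both loops. There are six circles in all, hence three cylinders. No cylinder joins a figure eight to itself, since the lengths on its two sides differ. So the cylinders match the circles of one figure eight with those of the other, longest with longest. A path crossing $C_1$ or $C_2$ and then $C_3$ returns to the same horizontal circle of $\T$, so $l_1,l_2\in\Z$. Equation (\ref{eq:area}) computes the area.
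\qed\medskip

To recover $y$ we must also specify which zero is on the bottom of $C_3$, the height $h_3\in(0,\min(l_1,l_2))$, and three twists $t_j\in\R/w_j\Z$. Here $t_j$ is the horizontal displacement from the zero on the bottom of $C_j$ to the zero on its top. On $C_3$, where each zero occurs twice, we use the left ends of the two segments glued to $C_1$. The data define a cover branched over $0$ and $x$ exactly when $(t_j,h_j)\equiv\pm x\pmod{\Z^2}$ for each $j$, with the plus sign if $z_1$ is on the bottom of $C_j$. Thus for given $x$, $w_j$ and $l_j$ there are $2\min(l_1,l_2)\,w_1w_2w_3$ choices. Each cover arises $2/|\Aut y|$ times, since its automorphism group acts freely on the two ways of numbering $C_1$ and $C_2$.

Fix a vector $\xi\in(0,1)^2$. Sum over the covers $y\in\cF_n$ with $x(y)=\xi$, with weight $1/|\Aut y|$, the functions
\[
1,\qquad w_1^{-2}+w_2^{-2}+w_3^{-2},\qquad m_i(y,\xi).
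\]
Call the results $H(n)$, $W(n)$ and $A_i(n)$ respectively.

The choice of $\xi$ does not matter. Moving the branch point within $\{x_2\ne0\}$ preserves the widths. Moreover, if $[0,v]$ is any segment embedded in $\T$, then shrinking and turning it gives an isotopy to $[0,\xi]$. This matches the covers branched over $0$ and $v$ with those branched over $0$ and $\xi$, and takes $m_i(\cdot,v)$ to $m_i(\cdot,\xi)$.

\begin{lemma}\label{lem:sums}
With all sums taken over the positive integer solutions of {\rm(\ref{eq:area})},
\begin{align*}
H(n)&=\sum w_1w_2w_3\min(l_1,l_2),\\
W(n)&=\sum w_1w_2w_3\min(l_1,l_2)\,(w_1^{-2}+w_2^{-2}+w_3^{-2}),\\
A_1(n)+2A_2(n)&=2\sum w_1w_2+\sum_{l_1\le l_2}w_2w_3,\\
2A_2(n)&=\sum w_1w_2+\sum_{w_1=w_2}w_1w_2+\sum_{l_1=l_2}w_3 .
\end{align*}
\end{lemma}

\head{Proof.} The first two formulas follow from the count of choices above. A saddle connection from $z_1$ to $z_2$ with holonomy $\xi$ crosses a single cylinder, which has height $\xi_2$ and has $z_1$ on its bottom.

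Suppose this cylinder is $C_3$. Then $h_3=\xi_2$, and there are $w_1w_2$ choices of $t_1,t_2$. The zeroes occur at positions $0,w_1$ on the bottom and $t_3,t_3+w_1$ on the top. As $t_3$ varies we therefore get four saddle connections in all. Two occur together at $t_3=\xi_1$. The other two occur at $t_3=\xi_1\pm w_1$, hence together if and only if $w_1=w_2$.

Suppose the cylinder is $C_1$; the case of $C_2$ is symmetric. Then $h_1=\xi_2$, which requires $l_1\le l_2$, and $t_1=\xi_1$. There are $w_2w_3$ choices of the other twists. A second saddle connection crosses $C_2$ exactly when $l_1=l_2$ and $t_2=\xi_1$, which leaves $w_3$ choices.

Now add up all saddle connections, and separately all pairs, and divide by $2$ for the numbering of $C_1$ and $C_2$. This gives $A_1+2A_2$ and $A_2$.
\qed

\begin{lemma}\label{lem:values}
Write $\sigma_k=\sum_{d\mid n}d^k$ and $\sigma=\sigma_1$. Then
\begin{align*}
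H(n)&=\tfrac n3(\sigma_3-n\sigma),&
W(n)&=\tfrac16(10\sigma_3-11n\sigma+\sigma),\\
A_1(n)&=\tfrac98(\sigma_3-2n\sigma+\sigma),&
A_2(n)&=\tfrac1{24}(5\sigma_3+6n\sigma-11\sigma).
\end{align*}
\end{lemma}

\head{Proof.} This is carried out in Appendix~A. \qed

\section{Primitive covers}

The holonomies of the closed curves on a cover form a sublattice of $\Z^2$, its \emph{period lattice}. The cover is \emph{primitive} if this lattice is $\Z^2$.

\subsection{The space $Y$}\label{sec:conn}

\begin{proposition}\label{prop:Y}
$Y$ is the set of all primitive covers in $\cF_q$.
\end{proposition}

\head{Proof.} Primitivity is preserved by deformation and by $\Gamma$. A torus $\R^2/L'$ with two slits based at $0$ and $u$, reglued crosswise, has period lattice $L'+\Z u$. So $S_{p,v}$ is primitive, and hence so is every cover in $Y$.

Conversely, take a component of $\cF_q$ consisting of primitive covers. Choose in it a cover with $x_2\ne0$ and with $w_3$ as small as possible, and assume $w_1\le w_2$. By sliding the branch point we can make $h_3$ small and then give $t_3$ any value, without changing the widths.

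Suppose $w_1<w_2$. The two occurrences of the zero on the top of $C_3$ are $w_1$ apart. So we can choose $t_3\notin\Z$ such that both lie directly above interior points of the segment glued to the top of $C_2$. Lower this zero through $C_3$ and a little way into $C_2$. The branch points do not collide, since $t_3\notin\Z$. The zero now occurs twice on the top of $C_2$. By Lemma~\ref{lem:three}, $C_2$ has become the widest cylinder, which contradicts the minimality of $w_3$.

So $w_1=w_2$. Take $t_3=w_1$. Then two vertical saddle connections cut $C_3$ in half. One half joins the top of $C_1$ to the bottom of $C_2$, and the other joins the top of $C_2$ to the bottom of $C_1$. Cutting along these two saddle connections and regluing crosswise removes the ramification and leaves a connected surface. Our cover is therefore a torus $\R^2/L'$ with two slits based at $0$ and $u\in\Z^2$, where $L'\subset\Z^2$ has index $q$.

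By primitivity $u$ generates $\Z^2/L'$, so this group is cyclic. By the elementary divisor theorem, $\gamma L'=q\Z\times\Z$ for some $\gamma\in\Gamma$. Then $\gamma u\equiv(p,0)$ with $p$ prime to $q$. Hence $\gamma$ carries our cover to some $S_{p,v}$.
\qed

\subsection{Passing from all covers to primitive ones}

Let $H^P$, $W^P$ and $A_i^P$ be the sums of \S\ref{sec:cyl} restricted to primitive covers. Let $J_2(q)=\sum_{r\mid q}\mu(r)(q/r)^2$, which is positive.

\begin{lemma}\label{lem:prim}
For $q\ge2$,
\begin{align*}
H^P(q)&=\tfrac13q(q-1)J_2(q),& W^P(q)&=\tfrac16(10q-11)J_2(q),\\
A_1^P(q)&=\tfrac98(q-2)J_2(q),& A_2^P(q)&=\tfrac1{24}(5q+6)J_2(q).
\end{align*}
\end{lemma}

\head{Proof.} Consider a cover of degree $n$ whose period lattice $\Lambda$ has index $k$. It is, in a unique way, a primitive cover of $\R^2/\Lambda$ of degree $n/k$, with $z_1$ above $0$ and $z_2$ above one of the $k$ lifts of $\xi$. For each $r\mid k$ there are $r$ lattices $\Lambda$ of index $k$ whose shortest horizontal vector has length $r$. Identify $\R^2/\Lambda$ with $\T$ by a linear map which preserves the horizontal direction; this divides widths by $r$.

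The primitive count in degree $n/k$ therefore enters $H(n)$ with the factor $k\sigma(k)$. It enters $W(n)$ with the factor $k\sum_{r\mid k}r\cdot r^{-2}=\sigma(k)$. It enters $A_i(n)$ with the factor $\sigma(k)$, since only the lift $\xi$ itself admits a saddle connection with holonomy $\xi$. So $H(n)/n$, $W(n)$ and $A_i(n)$ are the Dirichlet convolutions of $\sigma$ with $H^P(q)/q$, $W^P(q)$ and $A_i^P(q)$.

The Dirichlet series of $\sigma$ and $J_2$ are $\zeta(s)\zeta(s-1)$ and $\zeta(s-2)/\zeta(s)$. Hence convolution with $\sigma$, which is invertible, sends $qJ_2(q)$ to $\sigma_3$, sends $J_2(q)$ to $n\sigma$, and sends the indicator of $q=1$ to $\sigma$. Now apply Lemma~\ref{lem:values}.
\qed

\subsection{The constants $c(q)$ and $s_i(q)$}

\head{Proof of Theorem~\ref{thm:constants}.} A nontrivial automorphism of a cover in $\cF_q$ is an involution fixing both zeroes, and the quotient by it is an unbranched cover of $\T$. For a primitive cover this forces $q=2$, and in degree $2$ every cover has such an involution. So $|\Aut y|$ is constant on $Y$. By Proposition~\ref{prop:Y}, the ratios $W^P/H^P$ and $A_i^P/H^P$ are therefore ordinary averages over a fiber of $Y\to\T\setminus\{0\}$.

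Let $v$ have irrational slope, so that $[0,v]$ embeds in $\T$. The average of $m_i(y,v)$ over the fiber above $v$ is then $A_i^P/H^P$. Integrating over $v\in g^{-1}\Delta$ gives $\int_Y\hat m_i[g,y]\,dy=2A_i^P/H^P$ for every $g$. Thus $\kappa(m_i)=A_i^P/H^P$.

By $\Gamma$-invariance, $\int_Ym_c(y,kw)\,dy$ is the same for all primitive $w\in\Z^2$. A horizontal cylinder of width $w_j$ contributes to $m_c(y,ke_1)$ exactly when $w_j\mid k$. Hence (\ref{eq:siegel}) gives
\[
\kappa(m_c)=\frac1{\zeta(2)}\sum_{k\ge1}\frac1{k^2}\int_Ym_c(y,ke_1)\,dy
=\int_Y\sum_{j=1}^3w_j^{-2}\,dy=\frac{W^P}{H^P}.
\]
The theorem now follows from (\ref{eq:const}) and Lemma~\ref{lem:prim}.
\qed

\appendix
\section{Appendix: Some divisor sums}

\head{Proof of Lemma~\ref{lem:values}.} We use the classical identity of Besge (see \cite{Ra}):
\begin{equation}\label{eq:besge}
B:=\sum_{k=1}^{n-1}\sigma(k)\sigma(n-k)=\tfrac1{12}(5\sigma_3-6n\sigma+\sigma).
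\end{equation}

We begin with $A_1$ and $A_2$. Summing over the solutions of (\ref{eq:area}), we have $\sum w_1w_2=B$ and
\[
\sum_{w_1=w_2}w_1w_2=n\sigma-\sigma_2,\qquad
\sum_{l_1=l_2}w_3=\sigma_2-\sigma,\qquad
\sum_{l_1=l_2}w_2w_3=\tfrac12(\sigma_3-\sigma_2).
\]
Liouville's substitution $w_1l_1+w_2l_2=w_3l_1+w_2(l_2-l_1)$ gives
\[
\sum_{l_1<l_2}w_2w_3=\sum_{w_1>w_2}w_1w_2=\tfrac12(B-n\sigma+\sigma_2).
\]
So by Lemma~\ref{lem:sums},
\begin{equation}\label{eq:A}
2A_2=B+n\sigma-\sigma,\qquad A_1+2A_2=\tfrac52B+\tfrac12(\sigma_3-n\sigma).
\end{equation}

For $H$ and $W$ we use a generating function, as Dijkgraaf \cite{Di} does for $H$. Fix $0<\tau<1$, and for each integer $a\ne0$ put $f_a=a/(1-\tau^a)>0$. Expanding geometric series shows that
\[
f_{w_1}f_{w_2}f_{-w_3}=f_{-w_1}f_{-w_2}f_{w_3}
=w_1w_2w_3\sum_{l_1,l_2\ge1}\min(l_1,l_2)\,\tau^{w_1l_1+w_2l_2}.
\]
Triples of nonzero integers with $a+b+c=0$ have six sign patterns, each parametrized by $(w_1,w_2)$. Hence $\sum f_af_bf_c=6\sum H(n)\tau^n$, and by symmetry $\sum c^{-2}f_af_bf_c=2\sum W(n)\tau^n$. Keeping only the half of the terms with $c=-w<0$, we get
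\begin{equation}\label{eq:gen}
\sum_nH(n)\tau^n=\frac13\sum_{w\ge1}f_{-w}Q_w,\qquad
\sum_nW(n)\tau^n=\sum_{w\ge1}\frac{f_{-w}Q_w}{w^2},
\end{equation}
where $Q_w=\sum_{a+b=w}f_af_b$.

We evaluate $Q_w$ by partial fractions, as in \cite{Ra}. Put $\ell_k=\tau^k/(1-\tau^k)$. For nonzero $a,b$ with $a+b=w\ge1$,
\[
(1-\tau^w)f_af_b=ab\Bigl(\frac1{1-\tau^a}+\frac1{1-\tau^b}-1\Bigr)
=ab\bigl(\mathbf 1_{0<a<w}+\sgn(a)\ell_{|a|}+\sgn(b)\ell_{|b|}\bigr).
\]
When we sum over $a$, the first term gives $(w^3-w)/6$. Each of the other two gives
\[
\sum_{k\ge1}k\bigl((w-k)+(w+k)\bigr)\ell_k=2w\sum_{k\ge1}\sigma(k)\tau^k .
\]
Therefore
\[
Q_w=f_w\Bigl(\frac{w^2-1}6+4\sum_{k\ge1}\sigma(k)\tau^k\Bigr).
\]
Substitute this into (\ref{eq:gen}), and use $f_wf_{-w}=w^2\sum_{l\ge1}l\tau^{wl}$ together with $\sum_kk\sigma(k)\sigma(n-k)=nB/2$. Comparing coefficients gives
\begin{equation}\label{eq:HW}
H=\tfrac n{18}(\sigma_3-\sigma)+\tfrac23nB,\qquad W=\tfrac16(n\sigma-\sigma)+4B .
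\end{equation}
The lemma follows on inserting (\ref{eq:besge}) into (\ref{eq:A}) and (\ref{eq:HW}).
\qed

\end{document}
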